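\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tH}{\widetilde H}
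\newcommand{\Ku}{\operatorname{Ku}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\RHom}{\mathrm R\mathcal Hom}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

\numberwithin{equation}{section}

\title[Derived Torelli over a base]
{Derived Torelli for cubic fourfolds over fields and in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the derived Torelli theorem of Guo and Zhang to smooth cubic
fourfolds over any scheme of finite type over a subfield of $\CC$.
Two such families have equivalent Kuznetsov components over the base
if and only if their Mukai lattices are Hodge isometric compatibly with
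monodromy and with the Galois action. A prescribed orientation-preserving
isometry, however, is induced by an equivalence only after twisting by a
uniquely determined Brauer class on the base. We prove that this class is
killed by $6$ and that the bound is optimal. As applications, we descend
equivalences to the ground field, extend them over normal bases, and
recover the Kuznetsov component from the derived category of the relative
Fano variety of lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper $k$ is a subfield of $\CC$, and $S$ is a connected separated
scheme of finite type over $k$, possibly nonreduced. We write
$\Br(S):=H^2_{\text{\'et}}(S,\Gm)$. Equivalences over $S$ are $S$-linear
and of Fourier--Mukai type.

\subsection{Derived Torelli theorem over a base}
The Kuznetsov component of a smooth complex cubic fourfold $X$ is the K3
category
\[
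  \Ku(X):=\langle\cO_X,\cO_X(1),\cO_X(2)\rangle^\perp\subset\Db(X).
\]
Addington and Thomas \cite{AT} attached to it a Mukai lattice $\tH(X)$
with a Hodge structure of weight two. Huybrechts proved that this lattice
determines $\Ku(X)$ for nonspecial cubics and for very general special
cubics \cite{Huy}. Guo and Zhang recently removed these assumptions.

\begin{theorem*}[Guo--Zhang {\cite[Theorem~1.1]{GZ}}]
For smooth complex cubic fourfolds $X$ and $Y$, each orientation-preserving
Hodge isometry $\tH(X)\to\tH(Y)$ lifts to an equivalence $\Ku(X)\to\Ku(Y)$.
\end{theorem*}

A \emph{cubic fourfold over $S$} is a relative cubic hypersurface
$\cX\subset\PP(V)$, smooth over $S$, where $V$ is a vector bundle of rank
six. It has an $S$-linear Kuznetsov component $\Ku(\cX/S)$, and the Mukai
lattices of its complex fibres form a variation of Hodge structure
$\tH_\cX$. By a \emph{Hodge isometry over $S$} we mean an isometry of such
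variations that is Galois equivariant; see Definition~\ref{def:isometry}.
For $S=\operatorname{Spec}k$, it is a Hodge isometry whose $\ell$-adic
realization commutes with the Galois group of $k$.

\begin{question*}
Does a Hodge isometry over $S$ force the Kuznetsov components to be
equivalent over $S$? Can the equivalence be chosen to induce the given
isometry?
\end{question*}

Neither statement follows formally from the complex case. An isometry has
infinitely many lifts on each fibre. They are permuted by monodromy and by
the Galois group, and further lifts appear wherever the fibre acquires
spherical objects. Deformation theory \cite[\S7]{AT}, \cite[\S5]{Huy}
spreads out a lift only \'etale locally. Moreover, an invariant lift need
not descend, since its kernel has scalar automorphisms. For K3 surfaces,
equivalences over nonclosed fields and their equivariant analogues were
studied by Hassett and Tschinkel \cite{HT17,HT23}.

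The first question has a positive answer.

\begin{theorem}\label{thm:torelli}
Let $\cX$ and $\cY$ be cubic fourfolds over $S$. There is an equivalence
$\Ku(\cX/S)\simeq\Ku(\cY/S)$ over $S$ if and only if there is a Hodge
isometry $\tH_\cX\isoto\tH_\cY$ over $S$.
\end{theorem}

The answer to the second question is negative, and we determine the
optimal bound for the obstruction. For $\alpha\in\Br(S)$, let
$\Ku(\cY/S,\alpha)$ be the $\alpha$-twisted Kuznetsov component.

\begin{theorem}\label{thm:obstruction}
Let $g\colon\tH_\cX\isoto\tH_\cY$ be an orientation-preserving Hodge
isometry over $S$.
\begin{enumerate}
\item[(a)] There is a unique class $\alpha(g)\in\Br(S)$ such that $g$ is
induced by an equivalence
\[
  \Ku(\cX/S)\isoto\Ku(\cY/S,\alpha(g)).
\]
This class is additive under composition of isometries.
\item[(b)] We have $6\,\alpha(g)=0$.
\item[(c)] For each $p\in\{2,3\}$, there is an example over a smooth
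complex variety $S$ in which $\alpha(g)$ has order $p$.
\end{enumerate}
\end{theorem}

Thus the statement of Guo and Zhang holds unchanged whenever $\Br(S)$ has
no $6$-torsion, for instance over every complex curve. Their work is an
input to our proof. We do not treat positive or mixed characteristic.

\subsection{Descent, extension and Fano varieties of lines}
Theorem~\ref{thm:torelli} has consequences whose statements involve no
Hodge theory.

\begin{corollary}\label{cor:descent}
\begin{enumerate}
\item[(a)] Let $X$ and $Y$ be smooth cubic fourfolds over an arbitrary
field $K$ of characteristic zero. Suppose that some equivalence
$\Ku(X_{\overline K})\simeq\Ku(Y_{\overline K})$ acts Galois equivariantly
on $\ell$-adic cohomology. Then $\Ku(X)\simeq\Ku(Y)$ over $K$.
\item[(b)] Let $S$ be normal. If two cubic fourfolds over $S$ have
equivalent Kuznetsov components over the function field of $S$, then they
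have equivalent Kuznetsov components over all of $S$.
\end{enumerate}
\end{corollary}

Let $F_\cX\to S$ be the relative Fano variety of lines. The next statement
is \cite[Corollary~1.2]{GZ} when $S=\operatorname{Spec}\CC$.

\begin{corollary}\label{cor:fano}
Let $S$ be reduced. If $\Perf(F_\cX)\simeq\Perf(F_\cY)$ over $S$, then
$\Ku(\cX/S)\simeq\Ku(\cY/S)$ over $S$.
\end{corollary}

\subsection{Strategy of the proof}
In Section~\ref{sec:families}, the lifts of $g$ are organized into a
$\Gm$-gerbe over an algebraic space that is \'etale over $S$.
Section~\ref{sec:section} constructs a section of this space. We move the
natural stability conditions on all fibres along one path of invariant
central charges, and show that the result singles out one lift on each
fibre. The use of invariant central charges follows \cite[\S30]{BLMNPS};
see also \cite{BP} for group actions. In Section~\ref{sec:brauer}, we
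express multiples of $\alpha(g)$ through determinant line bundles on
$F_\cX\times_SF_\cY$. Section~\ref{sec:proof} combines this with strong
approximation for spin groups. This bounds $\alpha(g)$ and produces a
second isometry with no obstruction. The examples are built in
Section~\ref{sec:examples} from actions of $(\ZZ/p)^2$, and the corollaries
are proved in Section~\ref{sec:applications}.

\section{Families of Kuznetsov components}\label{sec:families}

This section fixes the notion of a Hodge isometry over $S$ and introduces
the space of its lifts.

\subsection{Mukai lattices}
We recall the following from \cite[\S2]{AT} and \cite[\S2.1]{GZ}. For a
smooth complex cubic fourfold $X$, the lattice
$\tH(X)\subset K_{\mathrm{top}}(X)$ has pairing $-\chi$ and is even
unimodular of signature $(4,20)$. Its integral Hodge classes form the
lattice $N(X)$ of classes of objects of $\Ku(X)$, which has signature
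$(2,*)$. Projecting $\cO_l(1)$ and $\cO_l(2)$ to $\Ku(X)$, for a line
$l\subset X$, gives classes $\lambda_1,\lambda_2$ with
\[
  \lambda_1^2=\lambda_2^2=2,\qquad(\lambda_1,\lambda_2)=-1.
\]
We use these symbols on every cubic, and set
$A:=\ZZ\lambda_1\oplus\ZZ\lambda_2$ and $v:=\lambda_1+\lambda_2$. The
sublattice $A$ is primitive, and $A^\perp$ is $H^4_{\mathrm{prim}}(X,\ZZ)$
with the sign of the pairing reversed.

Two positive planes in a space of signature $(2,*)$ pair perfectly. Hence,
for every Hodge isometry $g\colon\tH(X)\to\tH(Y)$,
\begin{equation}\label{eq:det}
  \det\bigl((g\lambda_i,\lambda_j)\bigr)\neq0.
\end{equation}
The isometry is orientation-preserving exactly when this determinant is
positive. We write $s_u$ for the reflection in a vector $u$. The
reflection $s_{\lambda_1}$ is an orientation-reversing Hodge isometry.

Now let $\cX$ be a cubic fourfold over $S$. The lattices $\tH(X_s)$ form a
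local system $\tH_\cX$ on $S(\CC)$. Relative de Rham cohomology gives a line
subbundle of $\tH_\cX\otimes\cO_{S_\CC^{\mathrm{an}}}$ with fibres
$H^{3,1}(X_s)$, which we call the \emph{Hodge line}. Fix a prime $\ell$.
The Mukai vector embeds $\tH(X_s)\otimes\QQ_\ell$ in
$\bigoplus_iH^{2i}(X_s,\QQ_\ell(i))$. So each $\rho\in\Aut(\CC/k)$ induces
an isometry
\[
  \rho_*\colon\tH(X_s)\otimes\QQ_\ell\isoto\tH(X_{\rho s})\otimes\QQ_\ell.
\]
It sends the class of an object to the class of its conjugate. In
particular, it fixes $\lambda_1,\lambda_2$ and maps $N(X_s)$ onto
$N(X_{\rho s})$.

\begin{definition}\label{def:isometry}
A \emph{Hodge isometry over $S$} is an isometry of local systems
$g\colon\tH_\cX\to\tH_\cY$ that identifies the Hodge lines and satisfies
$g_{\rho s}\rho_*=\rho_*g_s$ for all $s$ and $\rho$. A \emph{global class}
is a section $x$ of $\tH_\cX$ that is orthogonal to the Hodge line and
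satisfies $\rho_*x_s=x_{\rho s}$.
\end{definition}

The group $\Aut(\CC/k)$ is transitive on the connected components of
$S(\CC)$. Therefore the global classes form a lattice $N(\cX/S)$ that
embeds primitively in each $N(X_s)$. Any sublattice containing $A$ is
nondegenerate of signature $(2,*)$. The matrix in \eqref{eq:det} is the
same on all fibres, so it makes sense to ask whether a Hodge isometry over
$S$ preserves the orientation. For such an isometry we put
\begin{equation}\label{eq:M}
  M_g:=A+g^{-1}A\subset N(\cX/S).
\end{equation}

\subsection{The space of equivalences}
The category $\Ku(\cX/S)$ consists of the perfect complexes on $\cX$ whose
fibres lie in the Kuznetsov components. Using complexes twisted by the
pullback of $\alpha\in\Br(S)$ gives $\Ku(\cX/S,\alpha)$. An
\emph{$\alpha$-twisted equivalence} $\Ku(\cX/S)\to\Ku(\cY/S,\alpha)$ is
given by an $\alpha$-twisted perfect kernel on $\cX\times_S\cY$. We always
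project kernels to the Kuznetsov components, and we identify an equivalence
with its kernel.

A kernel defines an equivalence if and only if the cones of its unit and
counit vanish. This is an open condition and can be checked on fibres. A
twisted kernel is untwisted \'etale locally on $S$, and its Chern character
is flat and lies in the Hodge filtration. Thus a twisted equivalence $\Psi$
induces a Hodge isometry $\Psi_*$ over $S$.

The self-extensions of the kernel of an equivalence $\Ku(X)\to\Ku(Y)$ are
the Hochschild cohomology groups of $\Ku(X)$ \cite{Kuz}. They vanish in
negative degrees and in degree one, and equal $\CC$ in degree zero. By
\cite[Theorem~4.2.1 and Corollary~4.3.3]{Lie}, the stack of equivalences
between base changes of $\Ku(\cX/S)$ and $\Ku(\cY/S)$ is therefore a
$\Gm$-gerbe over an algebraic space $\Eq$ that is locally of finite type
and unramified over $S$. A section of $\Eq\to S$ is the same as a twisted
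equivalence, up to line bundles on $S$. Its twisting class is the class of
the pulled-back gerbe.

Let $g$ be a Hodge isometry over $S$. The points $(s,\Psi)$ with
$\Psi_*=g_s$ form an $\Aut(\CC/k)$-invariant union of connected components
of $\Eq_\CC$. It descends to an open subspace $\Eq_g\subset\Eq$.

\begin{lemma}\label{lem:etale}
The morphism $\Eq_g\to S$ is \'etale.
\end{lemma}

\begin{proof}
Let $(s,\Psi)\in\Eq_g(\CC)$. As the morphism is unramified, it suffices to
deform $\Psi$ over the formal completion of $S_\CC$ at $s$.

Let $B$ be the space of smooth cubic forms. Near $s$, the two families come
from a map to $B\times B$. Since $g$ identifies the Hodge lines, this map
factors through the analytic germ $T\subset B\times B$ on which $g_s$
identifies the periods. The period maps are submersions onto the quadrics
in $\PP(A^\perp)$ and $\PP(g_s^{-1}A^\perp)$. The scheme-theoretic
intersection of these quadrics is the smooth quadric in $\PP(M_g^\perp)$.
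So $T$ is smooth, and it is a branch of an algebraic subvariety by
\cite{CDK}.

By \cite[Proposition~5.1]{Huy}, which adapts \cite[\S7]{AT}, the kernel of
an equivalence deforms over any smooth base along which its isometry
remains Hodge. Thus $\Psi$ deforms over the completion of $T$, and we pull
this deformation back.
\end{proof}

\section{Stability conditions and distinguished lifts}\label{sec:section}

We now construct a section of $\Eq_g\to S$. We first show that a stability
condition selects one lift on a complex fibre, and then make the selection
in families.

\subsection{A single fibre}
Let $X$ be a smooth complex cubic fourfold. Fix once and for all the real
parameter in the construction of \cite[Theorem~1.2]{BLMS}, and let
$\sigma_X$ be the resulting stability condition on $\Ku(X)$. The
construction uses a line not contained in a plane, but the result does not
depend on this line \cite[Proposition~2.6]{LPZ}. The central charge is
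$Z=(\Omega,-)$ for a vector $\Omega\in A\otimes\CC$ that is independent of
$X$ \cite[\S9]{BLMS}. We fix $\phi_0\in\RR$ with
$Z(v)\in e^{i\pi\phi_0}\RR_{>0}$.

Let $\mathcal P_0^+(X)\subset N(X)\otimes\CC$ be the set of vectors whose
real and imaginary parts span a positive plane, oriented like that of
$\Omega$, and which are orthogonal to no class of square $-2$ in $N(X)$.
The connected component $\Stab^\dagger(X)$ containing $\sigma_X$ is a
covering space of $\mathcal P_0^+(X)$ \cite[Theorem~29.1]{BLMNPS}.

The $\sigma_X$-stable objects of class $v$ are, up to even shifts, objects
$P_l$ parametrized by the Fano variety $F(X)$ \cite[Theorem~1.1]{LPZ}. Let
$\mathsf G\colon\Db(F(X))\to\Ku(X)$ be the functor given by the universal
family, and let $\mathsf F$ be its left adjoint. By
\cite[Proposition~5.1]{GZ}, which rests on \cite{Add}, there is an
isomorphism of kernels
\begin{equation}\label{eq:split}
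  \mathsf G\mathsf F\cong\id\oplus[-2].
\end{equation}

\begin{proposition}\label{prop:fibre}
Let $g\colon\tH(X)\to\tH(Y)$ be an orientation-preserving Hodge isometry,
and let $\tau\in\Stab^\dagger(X)$ have central charge $Z\circ g$. Up to
isomorphism, there is exactly one equivalence $\Psi\colon\Ku(X)\to\Ku(Y)$
such that $\Psi_*=g$ and $\Psi^{-1}(P_l)$ is $\tau$-stable of phase
$\phi_0$ for every line $l\subset Y$.
\end{proposition}

\begin{proof}
The charge $Z$ factors through an injection $A^\vee\to\CC$, and $v$ is
primitive in $A^\vee$. So every $\tau$-semistable object of class $g^{-1}v$
is stable, and these objects do not change when $\tau$ is perturbed. Their
moduli space $M_\tau$ is a projective hyper-K\"ahler fourfold
\cite[Theorem~29.2]{BLMNPS}.

\emph{Existence.} Suppose first that $N(X)$ has rank less than $22$. The
proof of \cite[Proposition~2.2]{GZ} starts from a general small
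perturbation of $\sigma_Y$, with charge $Z'$, and an arbitrary element of
$\Stab^\dagger(X)$ with charge $Z'\circ g$. We take the one close to
$\tau$. Then \cite[Propositions~5.5 and~5.6]{GZ} give an equivalence that
induces $g$ and identifies the universal families on $M_\tau$ and $F(Y)$.

If $N(X)$ has rank $22$, both categories are derived categories of K3
surfaces, compatibly with the components $\Stab^\dagger$
\cite[\S4.3]{GZ}. By \cite[Appendix]{Har}, the isometry $g$ is induced by
an equivalence respecting these components. By \cite[Theorem~1.1]{Bri}, we
may compose it with a cohomologically trivial autoequivalence so that it
maps $\tau$ to $\sigma_Y$. In both cases, an even shift adjusts the phase.

\emph{Uniqueness.} Let $\Psi$ and $\Psi'$ be two solutions, and put
$\Theta:=\Psi'\Psi^{-1}$. Each solution defines an injective morphism
$F(Y)\to M_\tau$, which must be an isomorphism. Hence
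$\Theta(P_l)\cong P_{f(l)}$ for an automorphism $f$ of $F(Y)$. Since
$\Theta_*=\id$ and $H^2(F(Y),\ZZ)\cong v^\perp$, this automorphism acts
trivially on $H^2$. Therefore $f=\id$ by \cite[Proposition~10]{Bea} and
\cite[Theorem~2.1]{HT13}.

It follows that $\Theta\mathsf G\cong\mathsf G(-\otimes L)$ for a line
bundle $L$, and hence $\mathsf F\Theta^{-1}\cong L^{-1}\otimes\mathsf F$.
The class $\mathsf F(\lambda_1)$ has rank $\pm1$, so comparing first Chern
classes shows that $L$ is trivial. Now \eqref{eq:split} gives
\[
  \Theta\oplus\Theta[-2]\cong\id\oplus[-2].
\]
All four kernels are indecomposable, so $\Theta\cong\id$ by the
Krull--Schmidt theorem.
\end{proof}

\subsection{Families}
Let $g\colon\tH_\cX\to\tH_\cY$ be an orientation-preserving Hodge isometry
over $S$. We use three facts about stability conditions over a base from
\cite{BLMNPS}.
\begin{enumerate}
\item[(i)] Stability of fixed phase is an open condition in families of
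objects \cite[Definition~20.5]{BLMNPS}.
\item[(ii)] Consider a family of cubic fourfolds over a smooth
quasi-projective complex variety, with a family of lines none of which lies
in a plane of its cubic. Then the $\sigma_{X_s}$ form a stability condition
over the base \cite[\S30]{BLMNPS}.
\item[(iii)] A stability condition over the base that has the support
property for a quadratic form $Q$ deforms along every path of central
charges whose kernels are negative definite for $Q$
\cite[Theorem~22.2]{BLMNPS}.
\end{enumerate}

\begin{lemma}\label{lem:tau}
There are stability conditions $\tau_s\in\Stab^\dagger(X_s)$, for
$s\in S(\CC)$, with the following properties.
\begin{enumerate}
\item[(a)] The central charge of $\tau_s$ is $Z\circ g_s$.
\item[(b)] Conjugation by $\rho\in\Aut(\CC/k)$ carries $\tau_s$ to
$\tau_{\rho s}$.
\item[(c)] For $T$ of finite type over $S_\CC$ and $E\in\Ku(\cX_T/T)$, the
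set of $t\in T(\CC)$ such that $E_t$ is stable of phase $\phi_0$ is Zariski
open.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M:=M_g$. Orthogonal projection gives maps $N(X_s)\to M^\vee$. Let
$\Delta\subset M^\vee$ be the set of images of all nonzero classes
$x\in N(X_s)$ with $x^2\ge-2$, for all $s$. The complement of $M$ in
$N(X_s)$ is negative definite, so $\mu^2\ge-2$ for every $\mu\in\Delta$.

Let $\mathcal P^+\subset M\otimes\CC$ be the connected open set of vectors
spanning a positive plane oriented like that of $\Omega$. Fix a Euclidean
norm on $M\otimes\RR$. The complement of a positive plane is negative
definite. Hence, locally uniformly in $\Omega'\in\mathcal P^+$, there is a
constant $C_0$ with
\[
  \|\mu\|\le C_0\bigl(1+|(\Omega',\mu)|\bigr)\qquad(\mu\in\Delta).
\]
So the complex hyperplanes $\mu^\perp$ are locally finite in
$\mathcal P^+$. They contain neither $\Omega$ nor $g^{-1}\Omega$, because
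these vectors lie in $\mathcal P_0^+(X_s)$ for every $s$. We can therefore
join $\Omega$ to $g^{-1}\Omega$ by a path $\Omega_t$ in $\mathcal P^+$ that
avoids all of them. By compactness, there is a constant $C$ with
\begin{equation}\label{eq:support}
  \|\mu\|\le C\,|(\Omega_t,\mu)|\qquad(\mu\in\Delta,\ 0\le t\le1).
\end{equation}

For every $s$, this path lies in $\mathcal P_0^+(X_s)$. Lift it to
$\Stab^\dagger(X_s)$, starting at $\sigma_{X_s}$, and let $\tau_s$ be the
endpoint. Then (a) holds. Conjugation by $\rho$ is a homeomorphism of
stability manifolds. It sends $\sigma_{X_s}$ to $\sigma_{X_{\rho s}}$ and
acts as the identity on $M$. Uniqueness of path lifting gives (b).

Statement (c) can be checked after a proper surjective base change and
\'etale locally on the base. So we may assume that the base is a smooth
connected affine complex variety and that (ii) applies. Since $M$ consists
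of flat classes, the class in $M^\vee$ of an object is locally constant in
families. We may thus use $M^\vee$ as the lattice of the stability
condition in (ii). Boundedness is inherited from the coarser lattice
$A^\vee$. Stable objects have classes in $\Delta$, so \eqref{eq:support}
gives the support property at time $t$ for the form
\[
  Q_t(\mu):=C^2|(\Omega_t,\mu)|^2-\|\mu\|^2.
\]
This form is negative definite on $\Omega_{t'}^\perp$ whenever $|t'-t|$ is
less than a constant independent of $t$. Applying (iii) finitely many
times, we find that the $\tau_s$ form a stability condition over the base.
Now (i) gives (c).
\end{proof}

\begin{proposition}\label{prop:section}
The morphism $\Eq_g\to S$ has a section. Hence $g$ is induced by an
$\alpha$-twisted equivalence for some $\alpha\in\Br(S)$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset\Eq_g(\CC)$ consist of the pairs $(s,\Psi)$ such that
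$\Psi^{-1}(P_l)$ is $\tau_s$-stable of phase $\phi_0$ for all
$l\in F(Y_s)$. \'Etale locally on $\Eq_g$ there is a universal kernel. So
Lemma~\ref{lem:tau}(c) and the properness of $F_\cY\to S$ show that
$\Sigma$ is Zariski open. The corresponding open subspace is \'etale over
$S_\CC$ by Lemma~\ref{lem:etale}. It is bijective on complex points by
Proposition~\ref{prop:fibre}, and so it maps isomorphically onto $S_\CC$.
By Lemma~\ref{lem:tau}(b), it is invariant under $\Aut(\CC/k)$. It
therefore descends to an open subspace of $\Eq_g$ that maps isomorphically
onto $S$.
\end{proof}

\section{The Brauer class}\label{sec:brauer}

The determinant of a $\beta$-twisted perfect complex of rank $r$ is an
$r\beta$-twisted line bundle, so $r\beta=0$. We would like to apply this
standard fact to objects of classes $\lambda_1$ and $\lambda_2$. Such
objects need not exist over $S$, so we work over the Fano varieties.

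For a smooth projective morphism $W\to S$ with geometrically connected
fibres, the Leray spectral sequence gives an exact sequence
\[
  \Pic(W)\longrightarrow\Pic_{W/S}(S)\xrightarrow{\ \partial\ }\Br(S)
  \longrightarrow\Br(W).
\]
For $\beta\in\Br(S)$, a $\beta$-twisted line bundle on $W$ defines a
section $\xi$ of $\Pic_{W/S}$. We normalize the sign of $\partial$ so that
$\partial\xi=\beta$. If $H^1(W_s,\cO)=0$ for all $s$, then $\Pic_{W/S}$ is
unramified. A section is then determined by its values at complex points.

\begin{lemma}\label{lem:three}
The kernel of $\Br(S)\to\Br(F_\cX)$ is killed by $3$.
\end{lemma}

\begin{proof}
Let $L$ be a $\beta$-twisted line bundle on $F_\cX$, and let $\mathcal S$
be the tautological bundle of rank two. On each fibre, the Chern character
of $(1-[\mathcal S]+[\det\mathcal S])^2$ is $c_2(\mathcal S)^2$. Its degree
is $27$, the number of lines on a cubic surface. Multiplying this class by
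$L$ and pushing forward to $S$ gives $27\beta=0$.

Next, pull back $[L](1-[\det\mathcal S])$ to the universal line and push it
forward to $\cX$. The result has rank $6$, because the lines through a
general point form a curve of Pl\"ucker degree $6$. Thus $6\beta$ vanishes
in $\Br(\cX)$. The map $\Br(S)\to\Br(\cX)$ is injective, since
$\Pic_{\cX/S}$ is generated by $\cO(1)$. So $6\beta=0$, and hence
$3\beta=0$.
\end{proof}

Let $N^0(\cX)\subset N(\cX/S)$ be generated by the classes
$f^{-1}\lambda_j$, where $f$ runs over all orientation-preserving Hodge
isometries over $S$ with source $\tH_\cX$. For such an isometry
$g\colon\tH_\cX\to\tH_\cY$, we have $M_g\subset N^0(\cX)$ and
$gN^0(\cX)=N^0(\cY)$. We write $\alpha_p$ for the $p$-primary part of a
torsion class $\alpha$.

\begin{proposition}\label{prop:relations}
Let $\Psi$ be an $\alpha$-twisted equivalence inducing an
orientation-preserving isometry $g$.
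\begin{enumerate}
\item[(a)] We have $3(g\lambda_i,\lambda_j)\alpha=0$ for $i,j\in\{1,2\}$.
In particular, $\alpha$ is torsion.
\item[(b)] If $gA=A$, then $\alpha=0$.
\item[(c)] If $g^{-1}\lambda_1\equiv\pm\lambda_1$ modulo $3N^0(\cX)$, then
$\alpha_3=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Project the twists by $\cO(i)$ of the structure sheaf of the universal line
to the Kuznetsov component. This gives untwisted families $\cU_i$ over
$F_\cX$ and $\cU_i'$ over $F_\cY$, of class $\lambda_i$. On complex fibres,
define
\[
  \theta_i\colon\tH(X_s)\longrightarrow H^2(F(X_s),\ZZ),\qquad
  \theta_i(x):=c_1\bigl(\RHom_\pi(x,\cU_i)\bigr),
\]
where $\RHom_\pi$ is the derived Hom along the cubic. Define $\theta_i'$
for $\cY$ in the same way. For $x\in A$, the class $\theta_i(x)$ is
invariant under the monodromy of the family of all smooth cubics. It is
therefore a multiple of the Pl\"ucker class and comes from a line bundle
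on $F_\cX$.

The complex $\RHom_\pi(\cU_j',\Psi\cU_i)$ on $F_\cX\times_SF_\cY$ is
$\alpha$-twisted of rank $-(g\lambda_i,\lambda_j)$. The fibres of the Fano
varieties have $H^1(\cO)=0$, so the determinant defines a section
$(\xi,\xi')$ of $\Pic_{F_\cX/S}\times\Pic_{F_\cY/S}$. Restricting to the
two factors and using Serre duality, we obtain
\begin{equation}\label{eq:reciprocity}
  c_1(\xi)=\theta_i(g^{-1}\lambda_j),\qquad
  c_1(\xi')=-\theta_j'(g\lambda_i),\qquad
  \partial\xi+\partial\xi'=-(g\lambda_i,\lambda_j)\,\alpha.
\end{equation}
Lemma~\ref{lem:three} and \eqref{eq:det} now give (a). If $gA=A$, then
$\partial\xi=\partial\xi'=0$ for all $i,j$, and the four numbers
$(g\lambda_i,\lambda_j)$ have greatest common divisor one. This gives (b).

By Proposition~\ref{prop:section}, we can apply \eqref{eq:reciprocity} to
every isometry $f$ in the definition of $N^0(\cX)$. Hence, for each
$x\in N^0(\cX)$, the class $\theta_1(x)$ comes from a section of
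$\Pic_{F_\cX/S}$. In the situation of (c), take $i=j=1$. Then $\xi$ is the
sum of the class of a line bundle and three times a section. So
$\partial\xi=0$ by Lemma~\ref{lem:three}. Likewise $\partial\xi'=0$, since
$g\lambda_1\equiv\pm\lambda_1$ modulo $3N^0(\cY)$. Finally,
$(g\lambda_1,\lambda_1)\equiv\pm2\pmod3$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}(a)]
Existence is Proposition~\ref{prop:section}. Twisting classes add under
convolution of kernels. If equivalences twisted by $\alpha$ and $\alpha'$
both induce $g$, they differ by an $(\alpha-\alpha')$-twisted
autoequivalence inducing the identity.
Proposition~\ref{prop:relations}(b) gives $\alpha=\alpha'$. Additivity
follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:torelli}
and~\ref{thm:obstruction}(b)}\label{sec:proof}

We compose $g$ with an isometry of $M_g$ chosen so that
Proposition~\ref{prop:relations} applies. This isometry is first
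constructed locally at each prime.

\subsection{Approximation of isometries}
Let $M$ be an even lattice of signature $(2,n)$, with $n\ge1$, that
contains $A$. Write $M_p:=M\otimes\ZZ_p$ and
\[
  K_p:=\{h\in\SO(M_p):(h-1)M_p^\vee\subset M_p\}.
\]
The spinor norm of $s_u$ is normalized to be $u^2/2$. If $u,u'\in M_p$ and
both $u^2/2$ and $u'^2/2$ are units, then $s_us_{u'}\in K_p$. For $p\ne3$,
the form $u^2/2$ on $A\otimes\ZZ_p$ is the norm form of a quadratic \'etale
$\ZZ_p$-algebra. It therefore represents every unit.

\begin{lemma}\label{lem:approx}
Let $\varepsilon\in\{\pm1\}$, and let $P$ be a finite set of primes
containing $3$. For each $p\in P$, let $h_p\in K_p$ have spinor norm
$\varepsilon$. Then there is $h\in\SO(M)$ with $(h-1)M^\vee\subset M$ and
$h\equiv h_p\pmod p$ for all $p\in P$. If $\varepsilon=1$, it can be chosen
to preserve the orientation of positive planes.
\end{lemma}

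\begin{proof}
For $p\notin P$, choose $u\in A\otimes\ZZ_p$ with $u^2/2=\varepsilon$, and
set $h_p:=s_us_{\lambda_1}$. The space $M\otimes\QQ$ is indefinite of
dimension at least three. So it has a rotation $r$ of spinor norm
$\varepsilon$ \cite[101:8]{OM}, and every $r^{-1}h_p$ lies in the local
spinor kernel.

The groups $K_p$ are open. For almost all $p$, they equal $\SO(M_p)$ and
contain $r$. Strong approximation \cite[104:4]{OM} gives an element $r'$ of
the rational spinor kernel such that $h:=rr'$ lies in $K_p$ for all $p$ and
is close to $h_p$ for $p\in P$. If $\varepsilon=1$, then $h$ lies in the
identity component of $\SO(M\otimes\RR)$.
\end{proof}

If $M\subset N(\cX/S)$, extend such an $h$ by the identity on $M^\perp$.
The condition $(h-1)M^\vee\subset M$ shows that the extension preserves
$\tH_\cX$. It is a Hodge isometry over $S$, since $M$ consists of global
classes. We denote it by $h$ as well.

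\begin{lemma}\label{lem:swap}
Let $p\ne3$. Suppose that the quadratic space $M/pM$ is the orthogonal sum
of $A/pA$ and a plane isometric to it. For either sign $\varepsilon$, some
$h_p\in K_p$ of spinor norm $\varepsilon$ interchanges these two planes.
\end{lemma}

\begin{proof}
The lattice $M_p$ is even and unimodular. So $K_p=\SO(M_p)$, the orthogonal
group is smooth over $\ZZ_p$, and all spinor norms are units. By
smoothness, the interchange lifts to an isometry of $M_p$. Composing with
one or two reflections in vectors $u\in A\otimes\ZZ_p$ with $u^2/2$ a unit,
we obtain determinant $1$ and spinor norm $\varepsilon$. These reflections
preserve both planes modulo $p$.
\end{proof}

\subsection{Removing the obstruction}

\begin{proposition}\label{prop:remove}
Let $g\colon\tH_\cX\to\tH_\cY$ be an orientation-preserving Hodge isometry
over $S$. Then $6\,\alpha(g)=0$. Moreover, $\alpha(gh)=0$ for some
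orientation-preserving Hodge isometry $h$ of $\tH_\cX$ over $S$.
\end{proposition}

\begin{proof}
Put $M:=M_g$, $A':=g^{-1}A$ and $\lambda:=\lambda_1$. If $M$ has rank two,
then $A=A'$ and Proposition~\ref{prop:relations}(b) applies. So assume that
$M$ is indefinite. Let $d>0$ generate the ideal of pairings between $A$ and
$A'$, and let $P$ be the set of primes dividing $6d$.

Choose the sign in $\lambda':=\pm g^{-1}\lambda_1$ so that
$t:=(\lambda,\lambda')\not\equiv1\pmod3$. Then
$(\lambda+\lambda')^2/2=2+t$ is a $3$-adic unit, and
\[
  h_3:=s_{\lambda+\lambda'}s_\lambda\in K_3
\]
maps $\lambda$ to $\lambda'$. If $3\mid t$, it maps $\lambda'$ to
$-\lambda$ modulo $3$. Every $3$-adic unit is a square up to sign, so $h_3$
has spinor norm $\varepsilon$ for a unique $\varepsilon\in\{\pm1\}$.

Let $p\in P$ be different from $3$. If $p\mid d$, then $M/pM$ is the
orthogonal sum of $A/pA$ and $A'/pA'$, and we take $h_p$ from
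Lemma~\ref{lem:swap}. If $p\nmid d$, we take for $h_p$ a rotation of
$A\otimes\ZZ_p$ of spinor norm $\varepsilon$.

Let $h$ be given by Lemma~\ref{lem:approx}. Replacing $h$ by $hs_\lambda$
if necessary, we may assume that it preserves the orientation. With either
choice, the following hold.
\begin{enumerate}
\item[(1)] For $p\in P\setminus\{3\}$, the pairing between $hA$ and $A'$ is
nonzero modulo $p$, and $h^2A\equiv A$ modulo $pM$.
\item[(2)] We have $h\lambda\equiv\pm\lambda'$ modulo $3M$. If $3\mid t$,
then also $h^2\lambda\equiv\pm\lambda$ modulo $3M$.
\end{enumerate}
By Proposition~\ref{prop:relations}(a) and (c), we conclude that
\begin{equation}\label{eq:vanish}
  \alpha(gh)_p=0\qquad(p\in P).
\end{equation}
Additivity then gives
\begin{equation}\label{eq:square}
  2\,\alpha(g)_p=-\alpha(h^2)_p\qquad(p\in P).
\end{equation}

We now bound each primary part of $\alpha(g)$. For $p\notin P$, it vanishes
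because $3d\,\alpha(g)=0$. For $p\in P\setminus\{3\}$, the right-hand side
of \eqref{eq:square} vanishes by (1) and
Proposition~\ref{prop:relations}(a), so $2\,\alpha(g)_p=0$. If $3\nmid t$,
Proposition~\ref{prop:relations}(a) gives $3\,\alpha(g)_3=0$. If $3\mid t$,
then $\alpha(h^2)_3=0$ by (2) and Proposition~\ref{prop:relations}(c), so
$\alpha(g)_3=0$. Hence $6\,\alpha(g)=0$.

This bound holds for every orientation-preserving isometry, and in
particular for $gh$. Since $P$ contains $2$ and $3$, equation
\eqref{eq:vanish} shows that $\alpha(gh)=0$.
\end{proof}

This proves Theorem~\ref{thm:obstruction}(b).

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
We saw in Section~\ref{sec:families} that an equivalence induces a Hodge
isometry over $S$. Conversely, let $g$ be such an isometry. After composing
with $s_{\lambda_1}$ if necessary, it preserves the orientation. For $h$ as
in Proposition~\ref{prop:remove}, the isometry $gh$ is induced by an
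untwisted equivalence.
\end{proof}

\section{Nonzero obstruction classes}\label{sec:examples}

In this section we prove Theorem~\ref{thm:obstruction}(c). The families are
isotrivial, and the obstruction is detected in equivariant topological
$K$-theory.

\subsection{Equivariant classes}
Let $p\in\{2,3\}$ and $G=(\ZZ/p)^2$. Let $\widetilde G$ be the quaternion
group if $p=2$, and the Heisenberg group of order $27$ if $p=3$. It is a
central extension of $G$ by $\mu_p$. Suppose that
$G\subset\operatorname{SL}_6(\CC)$ fixes a cubic form that defines a smooth
cubic $X$.

A class in $\tH(X)$ has \emph{weight} $j\in\ZZ/p$ if it underlies a virtual
$\widetilde G$-equivariant topological vector bundle on which $\mu_p$ acts
by the $j$th power. This property is preserved under equivariant
deformations of $X$. If $w$ and $w'$ have distinct weights, then
\begin{equation}\label{eq:weights}
  (w,w')\equiv0\pmod p.
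\end{equation}
Indeed, $\chi(w,w')$ is the dimension of an equivariant index. This index
is a virtual representation of $\widetilde G$ with nontrivial central
character, and all irreducible representations of this kind have dimension
$p$.

\begin{lemma}\label{lem:detect}
Let $h$ be a $G$-equivariant orientation-preserving Hodge isometry of
$\tH(X)$. Suppose that $p\nmid(hw,w')$ for two classes $w,w'$ of distinct
weights. Then $h$ defines a Hodge isometry over a smooth complex variety
$S$ for which $\alpha(h)$ has order $p$.
\end{lemma}

\begin{proof}
Let $U$ be the locus where $G$ acts freely in the sum of two copies of the
regular representation. Its complement has codimension at least two. Put
$S:=U/G$ and $\cX:=(X\times U)/G$. Then $h$ is a Hodge isometry of
$\tH_\cX$ over $S$. Since $\cO(U)^\times=\CC^\times$ and $\Pic(U)=0$, the
Hochschild--Serre spectral sequence gives an injection
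\[
  \ZZ/p\cong H^2(G,\CC^\times)\hookrightarrow\Br(S).
\]

A section of $\Eq_h\to S$ pulls back to a $G$-equivariant map from $U$ to
the discrete space of autoequivalences of $\Ku(X)$. This map is constant,
so its value is a $G$-invariant kernel on $X\times X$ inducing $h$. The
class $\alpha(h)$ is the image of the obstruction in $H^2(G,\CC^\times)$ to
linearizing this kernel. If it vanished, the kernel would be
$G$-equivariant, and $hw$ would have the same weight as $w$. This
contradicts \eqref{eq:weights}.
\end{proof}

The classes used below need not be algebraic. The next lemma makes them
algebraic modulo $p$.

\begin{lemma}\label{lem:deform}
Let $\Lambda:=(A^\perp)^G$, and let $x_1,x_2\in\Lambda$ span a negative
definite plane. After a small equivariant deformation of $X$, there are
Hodge classes $x_1',x_2'\in\Lambda$ with $x_i'\equiv x_i$ modulo
$p\Lambda$.
\end{lemma}

\begin{proof}
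The group $G$ acts trivially on $H^{3,1}(X)$, since it has determinant one
and fixes the cubic form. The period map on the space of forms is an
equivariant submersion, so its restriction to the fixed loci is a
submersion. Hence every positive plane in $\Lambda\otimes\RR$ near the
period plane of $X$ is the period plane of an equivariant deformation.

Choose a nondegenerate rational plane $T_0\subset\Lambda\otimes\QQ$
orthogonal to $x_1$ and $x_2$. By weak approximation on the Grassmannian,
there is a rational plane $T$ that is close to the period plane over $\RR$
and close to $T_0$ over $\QQ_p$. Deform $X$ so that its period plane is
$T$. The projection of $x_i$ to $T^\perp$ is a rational Hodge class that is
$p$-adically close to $x_i$. Multiplying it by a suitable integer congruent
to $1$ modulo $p$ gives $x_i'$.
\end{proof}

\subsection{A class of order two}
Let $G=(\ZZ/2)^2$ act by even sign changes of $z_1,z_2,z_3$ and trivially
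on $z_0,z_4,z_5$. This representation is isomorphic to the action of the
double transpositions of four coordinates, which fixes the Fermat form. So
a general invariant cubic form is smooth. Let $X$ be defined by a general
small invariant perturbation of
\[
  z_0(z_1^2+z_2^2+z_3^2+z_4^2)+z_5^3-z_0^2z_5.
\]

The affine part $z_1^2+\dots+z_4^2=z_5-z_5^3$ of the unperturbed cubic is
smooth and contains two invariant totally real $4$-spheres. On the first,
$z_1,\dots,z_4$ are real and $z_5\in[0,1]$. On the second, they are
imaginary and $z_5\in[-1,0]$. The spheres meet transversally in one point,
and a neighbourhood of their union deforms equivariantly into $X$. The
group $G$ preserves their orientations. Their classes
$\delta_1,\delta_2$ therefore lie in $\Lambda$ and satisfy
\[
  \delta_1^2=\delta_2^2=-2,\qquad(\delta_1,\delta_2)=\pm1.
\]

We claim that $\delta_1$ has weight one. The group $G$ acts on the first
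sphere through $\SO(3)\subset\SO(5)$, and its preimage in
$\operatorname{Spin}(5)$ is $\widetilde G$. The normal bundle is
equivariantly isomorphic to the tangent bundle. Its half-spinor bundles are
$\widetilde G$-equivariant, with the centre acting by $-1$. The resulting
Thom class, extended by zero to $X$, has Chern character $\pm\delta_1$,
because $p_1(S^4)=0$. This proves the claim.

On the other hand, $3\lambda_1$ and $3\lambda_2$ have weight zero. Indeed,
$(1-[\cO_X(-1)])^3=3[\cO_l(-1)]$ in $K_{\mathrm{top}}(X)$, and twisting and
projecting to $\tH(X)$ are equivariant operations.

Apply Lemma~\ref{lem:deform} to $\delta_1,\delta_2$, and put
$M:=A\oplus\langle\delta_1',\delta_2'\rangle$. Modulo $2$, both summands
are anisotropic planes. Lemmas~\ref{lem:swap} and~\ref{lem:approx}, with
$\varepsilon=1$ and $h_3=1$, give an orientation-preserving Hodge isometry
$h$ that interchanges them modulo $2$. It is equivariant because $G$ acts
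trivially on $M$. Then $h\delta_1$ is congruent to a nonzero element of
$A/2A$, so $(h\delta_1,3\lambda_i)$ is odd for some $i$.
Lemma~\ref{lem:detect} gives a class of order two.

\subsection{A class of order three}
Let $\widetilde G\subset\operatorname{SL}_3(\CC)$ be generated by
$D=\operatorname{diag}(1,\zeta,\zeta^2)$, where $\zeta$ is a primitive cube
root of unity, and by a cyclic permutation matrix $R$. The group $G$ acts
by conjugation on the five-dimensional space of matrices
\[
  m=u+a_1D+a_2D^{-1}+b_1R+b_2R^{-1}.
\]
This action has determinant one and fixes the forms
\begin{align*}
  f&:=\det m=u^3+a_1^3+a_2^3+b_1^3+b_2^3-3u(a_1a_2+b_1b_2),\\
  q&:=u^2+a_1a_2+b_1b_2.
\end{align*}
Let $z$ be a sixth, invariant coordinate. For small $c\ne0$, set
\[
  X:=\{f+zq=cz^3\}\subset\PP^5.
\]
This cubic is smooth where $z\neq0$, since $f+q$ has finitely many critical
values. At a nonzero critical point of $f$, we have $u\ne0$ and
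$a_1a_2+b_1b_2=u^2$, so $q\ne0$. Hence $X$ is also smooth along $z=0$.

On the hyperplane $z=0$, let $\cE_+$ and $\cE_-$ be the cokernels of the
maps $\cO(-2)^3\to\cO(-1)^3$ given by $m$ and by its transpose. These
resolutions show that $\cE_\pm\in\Ku(X)$ and that their classes $w_\pm$
have weights $\pm1$.

We compute $w_\pm^2$ modulo $3$. The two sheaves have the same Hilbert
polynomial, so $w_+$ and $w_-$ have the same component $a$ in
$A\otimes\QQ$. To find the primitive components, we may deform $X$ and
$\cE_\pm$ to a general cubic with a determinantal hyperplane section. There
the sections of $\cE_\pm(1)$ vanish on residual cubic scrolls $T_\pm$, with
$T_++T_-=2H^2$ and $T_\pm^2=7$ \cite[\S4.1.2]{Has}. Here $H$ is the
hyperplane class. Thus
\[
  w_\pm=a\pm x,\qquad x=T_+-H^2\in\Lambda,\qquad x^2=-4.
\]
In particular, $a\in A$. By \eqref{eq:weights}, the number
$(w_+,w_-)=a^2+4$ is divisible by $3$. So $w_\pm^2=a^2-4\equiv1\pmod3$.

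The function $f+q$ has a nondegenerate critical point at the origin. Its
vanishing cycle gives a class $\delta\in A^\perp$ with $\delta^2=-2$. The
group $G$ preserves $\pm\delta$ and has odd order, so $\delta\in\Lambda$.
The cycle is disjoint from $z=0$, so $(\delta,w_\pm)=0$. Thus
$w_+,w_-,\delta$ are orthonormal modulo $3$.

Apply Lemma~\ref{lem:deform} to $x,\delta$, and put
$M:=A\oplus\langle x',\delta'\rangle$ and $w_\pm':=a\pm x'$. The element
\[
  h_3:=s_{w_+'-w_-'}\,s_{w_-'-\delta'}\in K_3
\]
has trivial spinor norm and maps $w_+'$ to $w_-'$ modulo $3$.
Lemma~\ref{lem:approx} gives an equivariant orientation-preserving Hodge
isometry $h$ with $(hw_+,w_-)\equiv1\pmod3$. Lemma~\ref{lem:detect} gives a
class of order three, and Theorem~\ref{thm:obstruction}(c) is proved. \qed

\section{Descent, extension and Fano varieties of
lines}\label{sec:applications}

Each corollary is reduced to Theorem~\ref{thm:torelli} by constructing a
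Hodge isometry over the base.

\begin{proof}[Proof of Corollary~\ref{cor:descent}]
(a) The kernel is defined over a finite Galois extension $K'/K$. Choose a
finitely generated subfield $k\subset K$ and a Galois extension $k'/k$ with
$k'\otimes_kK=K'$, such that the cubics descend to $k$ and the kernel
descends to $k'$. The cohomology class of the kernel is invariant under
$\operatorname{Gal}(k'/k)=\operatorname{Gal}(K'/K)$. After embedding $k'$
in $\CC$, it therefore defines a Hodge isometry over
$\operatorname{Spec}k$. Apply Theorem~\ref{thm:torelli} and extend scalars
to $K$.

(b) The given equivalence spreads out over a dense open subset
$U\subset S$ and induces a Hodge isometry over $U$. By normality, the
inclusion $U(\CC)\subset S(\CC)$ is bijective on connected components and
surjective on fundamental groups. So the isometry of local systems extends
to $S(\CC)$. It identifies the Hodge lines because $S$ is reduced. It is
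Galois equivariant because two morphisms of $\ell$-adic local systems that
agree over $U$ are equal. Apply Theorem~\ref{thm:torelli}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
For the Fano variety $F$ of a complex cubic fourfold, consider the extended
Mukai space $\QQ e\oplus H^2(F,\QQ)\oplus\QQ e'$. Here $e$ and $e'$ are
isotropic Hodge classes with $(e,e')=-1$, and we put
$U:=\ZZ e\oplus\ZZ e'$. By \cite[Theorem~C]{Tae}, the equivalence on the
fibre over $s$ induces a Hodge isometry $\varphi_s$ of extended Mukai
spaces, determined up to sign by the action on cohomology. The pair
$\pm\varphi_s$ is therefore flat and Galois equivariant.

Let $\eta$ be the Pl\"ucker class. The classes $\eta$ and $e-e'$ are flat
and Galois invariant, and they span a positive plane of Hodge classes. As
in \eqref{eq:det}, the matrix of pairings between
$\varphi_s(\eta),\varphi_s(e-e')$ and $\eta,e-e'$ is nonzero. It is
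independent of $s$ up to sign. Choosing the signs of the $\varphi_s$ so
that this matrix is constant, we obtain a flat and Galois equivariant
isometry $\varphi$.

The isometry $\varphi_s$ identifies Beckmann's integral lattices
\cite[Definition~5.2, \S8 and Theorem~9.2]{Bec}. Since $\eta$ has
divisibility two, Beckmann's lattice is the image of $H^2(F,\ZZ)\oplus U$
under the $B$-field transform by $\eta/2$. This transform and the Mukai
isomorphism $v^\perp\cong H^2(F,\ZZ)$ are flat and Galois equivariant Hodge
isometries. So $\varphi$ gives an isometry between the local systems
$v^\perp\oplus U$ of $\cX$ and of $\cY$. Their discriminant groups have
order two. Sending $v$ to $v$ therefore extends it to a Galois equivariant
isometry
\[
  \psi\colon\tH_\cX\oplus U\isoto\tH_\cY\oplus U.
\]
It identifies the Hodge lines because $S$ is reduced.

It remains to cancel $U$. The map $\psi$ restricts to an isometry
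$N(\cX/S)\oplus U\to N(\cY/S)\oplus U$, and to an isometry $\psi^\perp$ of
the orthogonal local systems. We use the lattice statement established in
the proof of \cite[Proposition~6.1]{GZ} from
\cite[Chapter~VIII, Corollary~7.8]{MM}: for two even lattices of signature
$(2,n)$ that contain $A$ primitively, every isometry of discriminant forms
lifts to an isometry of the lattices. It gives an isometry
$N(\cX/S)\to N(\cY/S)$ acting on discriminant groups as $\psi$ does. This
isometry glues with $\psi^\perp$ to a Hodge isometry $\tH_\cX\to\tH_\cY$
over $S$, and Theorem~\ref{thm:torelli} applies.
\end{proof}

\end{document}
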